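\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{final}[theorem]{Closing remarks}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Es}{E_{\mathrm{str}}}
\newcommand{\es}{e_{\mathrm{str}}}
\newcommand{\ind}{\mathrm{ind}_{\mathrm{str}}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\df}{\mathbf{d}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\Aut}{Aut}
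\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{\textbf{On the String-Theoretic $E$-Function of 3-dimensional\\ Terminal and Compound Du Val Singularities}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a closed formula for the two-variable string-theoretic $E$-function of every terminal threefold singularity, of any index, and of every compound Du Val threefold singularity, isolated or not. The formula is a finite sum which is read off from a root system, a monodromy, and the vanishing orders of periods. No non-degeneracy assumption is needed. We deduce that the largest string-theoretic index of a Gorenstein terminal threefold of total Milnor number at most $\mu$ is $\exp\big((1+o(1))\sqrt{\mu\log\mu}\big)$. We also determine which classes of Gorenstein terminal singularities of bounded rank have bounded index.
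\end{abstract}

\section{Introduction}

The \emph{string-theoretic} (or \emph{stringy}) \emph{$E$-function} was introduced by Batyrev \cite{Ba1} in order to compare the Hodge numbers of singular mirror partners. Its definition requires a resolution with simple normal crossings, and this makes it hard to evaluate. Dais and Roczen \cite[Thm.~1.11]{DR} carried out the evaluation for the three-dimensional $\bA$-$\bD$-$\bE$ singularities. Their result for $\bA_n$ shows that the denominator of the string-theoretic Euler number is unbounded in dimension three, contrary to \cite[Conj.~5.9]{Ba1}. Schepers \cite{Sch} corrected their formulae in types $\bD$ and $\bE$ and extended them to all dimensions. Further explicit results cover a class of absolutely isolated singularities \cite{Da}, Brieskorn singularities and, by an algorithm, Newton non-degenerate hypersurfaces \cite{SV}.

\medskip\noindent
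Two problems are raised in \cite[4.4\,(i) and 1.9]{DR}: to treat wider classes of terminal or canonical threefold singularities, and to decide when the denominators stay bounded. In this paper we compute the $E$-function of \emph{all} terminal and \emph{all} compound Du Val threefold singularities, and we find the exact logarithmic growth rate of the denominators in the Gorenstein terminal case. We write throughout
\[
w=uv,\qquad \zeta(x)=\exp(2\pi\sqrt{-1}\,x),\qquad \{x\}=x-\lfloor x\rfloor .
\]
All infinite sums below converge for real $u,v>1$.

\bigskip\noindent\textsf{(a)} \textbf{Local $\Es$-functions.}
Let $E(\,\cdot\,)$ be the Hodge--Deligne polynomial. Let $Y$ be normal, let $B$ be a $\Q$-divisor with $K_Y+B$ $\Q$-Cartier, and let $\varphi:\widetilde Y\to Y$ be a log resolution with
$K_{\widetilde Y}=\varphi^*(K_Y+B)+\sum(A_i-1)D_i$, where all $A_i>0$. For constructible $Z\subset Y$ put
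\[
\Es(Y,B)_Z=\sum_J E\big(D_J^\circ\cap\varphi^{-1}(Z)\big)\prod_{j\in J}\frac{w-1}{w^{A_j}-1},
\qquad D_J^\circ=\bigcap_{j\in J}D_j\smallsetminus\bigcup_{j\notin J}D_j .
\]
This function is additive in $Z$ and independent of $\varphi$. Hence it is unchanged by crepant modifications \cite{Ba1,Ba2}. We also use it for analytic germs and their projective modifications, with $Z$ algebraic; there the independence follows from weak factorization \cite{AT}.

For a point $p\in X$ we write $\Es(X,p)=\Es(X,0)_{\{p\}}$. Its limit for $u,v\to1$ is the Euler number $\es(X,p)\in\Q$, and the denominator of this number is the \emph{string-theoretic index} $\ind(X,p)$. The global invariants $\Es(X)$, $\es(X)$, $\ind(X)$ correspond to $Z=X$.

\bigskip\noindent\textsf{(b)} \textbf{The singularities.}

\begin{definition}\label{DV}
A threefold germ $(X,p)$ is \emph{of Du Val type} if $X=V/\langle\sigma\rangle$, where
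\begin{itemize}
\item $t:(V,p)\to(\C,0)$ is flat, and $V_0=t^{-1}(0)$ is a smooth or Du Val surface germ;
\item $\sigma$ is an automorphism of $(V,p)$ of order $\iota\ge1$ with $\sigma^*t=\zeta(1/\iota)\,t$;
\item $\langle\sigma\rangle$ acts freely on $V_0\smallsetminus\{p\}$ and fixes a generator $\omega$ of the relative dualizing sheaf.
\end{itemize}
\end{definition}

\begin{examples}
(i) The case $\iota=1$ is that of the compound Du Val (cDV) points, isolated or not.

\noindent(ii) Every terminal point is of Du Val type. Let $V$ be its index-one cover and $\Omega$ a semi-invariant generator of $\omega_V$. A general member of $|-K_X|$ is Du Val \cite[(6.4)]{Re2}. Its preimage $V_0$ is \'etale over it outside $p$, and is therefore smooth or Du Val. It has an equation $t$ with the same faithful character as $\Omega$, and we take $\omega=\Omega/dt$. (In index one, use (i).)
\end{examples}

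\noindent\textsf{(c)} \textbf{Roots and blocks.}
For small $t\neq0$ let $M_t$ be the minimal resolution of the fibre $V_t$ in a Milnor ball. Then $Q=H_2(M_t,\Z)$ is the root lattice of the type of $V_0$. Let $\Phi$ be its root system, $n$ its rank and $W$ its Weyl group. Applying $\sigma:M_t\to M_{\zeta(1/\iota)t}$, and returning along the circular arc of angle $2\pi/\iota$, defines the \emph{monodromy} $g\in\Aut(\Phi)$. The \emph{valuation} of a root is
\[
\nu(\alpha)=\ord_t\int_\alpha\omega\ \in\ \Q_{>0}\cup\{\infty\}.
\]
It is $g$-invariant. In practice, one lifts the classifying map of $t$ to a Puiseux arc $a(t)$ in $\mathrm{Hom}(Q,\C)$, and then $\nu(\alpha)=\ord_t\alpha(a(t))$; see \S2.

For $r\in\Q_{>0}$ consider the root subsystems $\Phi_r=\{\nu\ge r\}$ and $\Phi_{r+}=\{\nu>r\}$. Choose a positive system of $\Phi_{r+}$, and let $g_r$ be the unique element of $W(\Phi_{r+})\,g$ which preserves it. Another choice conjugates $g_r$ by $W(\Phi_{r+})$. Put
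\[
J_r=\{\alpha\in\Phi_r\mid\text{the roots in the $g_r$-orbit of $\alpha$ add up to }0\}.
\]
This root subsystem is disjoint from $\Phi_{r+}$, because a sum of positive roots is non-zero. So $J_r=\varnothing$ unless $r$ is a value of $\nu$.

\begin{definition}\label{BLOCK}
A \emph{block of level $r$} is a $g_r$-orbit of irreducible components of $J_r$. If $K$ is one of these components and $\ell$ is the length of the orbit, we put
\[
g_K=g_r^{\,\ell}|_K,\qquad c_K=\ell/\iota,\qquad \rho_K=c_K\,r .
\]
Let $\delta_K\in\Aut(K)/W(K)$ be the diagram automorphism defined by $g_K$. The \emph{symbol} of the block, again denoted by $K$, is the type of $K$, with the order of $\delta_K$ as a left superscript if $\delta_K\ne1$.
\end{definition}

\noindent\textsf{(d)} \textbf{The function of a block.}
To each symbol we attach a polynomial $F_0$ of weights $q_i$ and degree $h$, and a symmetry $\hat\delta:x_i\mapsto\zeta(\varepsilon_i)x_i$ of $S_0=\{F_0=0\}$:
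\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|}\hline
\textbf{Symbols}&F_0&(q_1,q_2,q_3;h)&(\varepsilon_1,\varepsilon_2,\varepsilon_3)\text{ if twisted}\\ \hline\hline
\bA_{h-1}&x_1x_2-x_3^h&(\frac h2,\frac h2,1;h)&\\ \hline
{}^2\bA_{h-1}&x_1^2+x_2^2+x_3^h&(\frac h2,\frac h2,1;h)&(\frac h4,\frac{h+2}4,\frac12)\\ \hline
\bD_l,\ {}^2\bD_l&x_1^2+x_2^2x_3+x_3^{l-1}&(l-1,l-2,2;2l-2)&(\frac12,\frac12,0)\\ \hline
{}^3\bD_4&x_1^2+x_2^3+x_3^3&(3,2,2;6)&(0,\frac13,\frac23)\\ \hline
\bE_6,\ {}^2\bE_6&x_1^2+x_2^3+x_3^4&(6,4,3;12)&(\frac12,0,\frac12)\\ \hline
\bE_7&x_1^2+x_2^3+x_2x_3^3&(9,6,4;18)&\\ \hline
\bE_8&x_1^2+x_2^3+x_3^5&(15,10,6;30)&\\ \hline
\end{array}
\]
For symbols without superscript all $\varepsilon_i$ are $0$. Note that $q_1+q_2+q_3-h=1$. Put $\varepsilon_0=\varepsilon_1+\varepsilon_2+\varepsilon_3$. For $I\subsetneq\{1,2,3\}$ let $\br(I)$ be the number of $\hat\delta$-orbits of one-dimensional components of $S_0\cap\C^I$, where $\C^I$ is the coordinate subspace. For $k\in\Z$ and $y\in\Q$ define
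\begin{gather*}
I(k,y)=\{i\mid yq_i-k\varepsilon_i\in\Z\},\qquad
\psi(k,y)=\sum_{i=1}^3\lfloor yq_i-k\varepsilon_i\rfloor-\lfloor yh-k\varepsilon_0\rfloor,\\
\Lambda(k,y)=w^{-\psi(k,y)}\cdot\begin{cases}(w-1)\br(I(k,y))&\text{if }|I(k,y)|\le2,\\ w^2-1&\text{if }|I(k,y)|=3.\end{cases}
\end{gather*}
Given $\rho\in\Q$, put $\kappa_i=\varepsilon_i-\rho q_i$ and $\kappa_0=\varepsilon_0-\rho h$. Let $o_i$ be the denominator of $\kappa_i$, and let $m$ be a common multiple of $o_0,\dots,o_3$. With $I=I(k,k\rho)$, set $R_k=w^{|I|}$ if $k\kappa_0\notin\Z$. If $k\kappa_0\in\Z$, set
\begin{equation}\label{RK}
R_k=\begin{cases}0&\text{if }I=\varnothing,\\ \lceil h/(q_io_i)\rceil&\text{if }I=\{i\},\\
w+1-\br(I)-\gamma_k\,(u+v)&\text{if }I=\{i,j\},\\ w^2&\text{if }|I|=3.\end{cases}
\end{equation}
Here $\gamma_k$ is the number of pairs $(e,f)\in\Z_{>0}^2$ with $eq_i+fq_j<h$ and $e\kappa_i+f\kappa_j-\kappa_0\in\Z$. Finally, define the finite sum
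\begin{equation}\label{THETA}
\Theta(K,c,\rho)=\frac{w-1}{1-w^{-m(c+\rho)}}\sum_{k=1}^m w^{-ck}\Big[R_k\,w^{-\psi(k,k\rho)}-\frac{w^2}{w^2-1}\sum_{k\rho\le y<k\rho+2}\Lambda(k,y)\Big].
\end{equation}
For a lattice automorphism $g$ with characteristic polynomial $\prod_e(T^e-1)^{a_e}$, $a_e\in\Z$, put $\beta(g)=\sum_e a_e/e$. Diagram automorphisms act on the root lattice by permuting the simple roots.

\begin{theorem}\label{MAIN}
Let $(X,p)$ be of Du Val type. Let $\delta$ be the diagram automorphism defined by $g$, and let $n_k$ be the number of its cycles on the Dynkin diagram whose length divides $k$. Then
\[
\boxed{\ \Es(X,p)=1+n_\iota w+\sum_{k=1}^{\iota-1}(1+n_k)\,w^{2-k/\iota}+\sum_{\text{\rm blocks }K}\Theta(K,c_K,\rho_K).\ }
\]
For a cDV point this reads $\Es(X,p)=1+nw+\sum_K\Theta(K,c_K,\rho_K)$. For a block of symbol $\bA_{h-1}$, the number $\rho$ has denominator $h$, and
\begin{equation}\label{TYPEA}
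\Theta(\bA_{h-1},c,\rho)=\frac{1-w}{1-w^{-h(c+\rho)}}\Big[(h-1)w^{1-h(c+\rho)}+h\sum_{k=1}^{h-1}\frac{(1-\{k\rho\})w+\{k\rho\}}{w^{ck+\lfloor k\rho\rfloor}}\Big].
\end{equation}
The Euler number is
\begin{equation}\label{EULER}
\es(X,p)=\iota\,(1+\beta(\delta))-\sum_K\frac{\beta(\delta_K)-\beta(g_K)}{c_K+\rho_K}.
\end{equation}
\end{theorem}

Each $\bA$-$\bD$-$\bE$ singularity has at most one block when $t$ is general, and its index is at most $\mu+3$, where $\mu$ is the Milnor number (Examples \ref{EX}). In general $\Es(X,p)$ is not a function of $uv$, and the index can be far larger.

\begin{theorem}\label{INDEX}
{\rm(i)} Let $\mathbf i(\mu)$ be the largest index of a Gorenstein terminal threefold singularity of Milnor number at most $\mu$. Let $\mathbf I(\mu)$ be the largest index of a Gorenstein terminal threefold whose Milnor numbers add up to at most $\mu$. Then
\[
\boxed{\ \log\mathbf i(\mu)\ \sim\ \log\mathbf I(\mu)\ \sim\ \sqrt{\mu\log\mu}\qquad(\mu\to\infty).\ }
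\]
{\rm(ii)} Consider a class of Gorenstein terminal threefold singularities, each with a function $t$ as in Definition \ref{DV}, for which the rank $n$ is bounded. The following are equivalent: {\rm(1)} the indices are bounded; {\rm(2)} the levels of the blocks are bounded; {\rm(3)} only finitely many functions $\Es(X,p)$ occur.
\end{theorem}

\begin{remark}
Several tools are borrowed. The study of cDV points by partial simultaneous resolution is due to Reid \cite{Re1} and Pinkham \cite{Pi}; see also \cite{KM}. The data $(g,\nu)$ are the root valuation data of Goresky, Kottwitz and MacPherson \cite{GKM}, and the $g_K$ are regular elements in the sense of Springer \cite{Sp}. Weighted blow-ups are used to compute motivic invariants in \cite{LMVV}. The effect of Du Val points in a special fibre on motivic zeta functions is discussed in \cite{Lu}.
\end{remark}

\section{The reduction procedure}

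We shall not resolve $X$. We compare $V$ with the product $V_0\times\Delta$, where $\Delta$ is a disc, and split the difference by two kinds of modification. The induction needs the following more general objects.

\begin{definition}
A \emph{family} is a flat map $s:V\to\Delta$, whose central fibre $V_0$ is a surface with at most Du Val singularities, together with
\begin{itemize}
\item an automorphism $\sigma$ of finite order $M$ with $\sigma^*s=\zeta(1/M)s$;
\item rational \emph{parameters} $c>0$ and $\eta\ge0$;
\item a generator $\omega$ of $\omega_{V/\Delta}$ with $\sigma^*\omega=\zeta(-\eta)\omega$.
\end{itemize}
For $\sigma$-stable $Z\subset V_0$ put $\cI(V)_Z=\Es(V/\sigma,B)_{Z/\sigma}$, where $K_{V/\sigma}+B$ pulls back to $K_V+(1-M(c+\eta))V_0$. The product $V_0\times\Delta$, with the diagonal action and the same parameters, is again a family.

A family is \emph{local} if it is a germ at a $\sigma$-fixed singular point $p$ of $V_0$. Its \emph{defect} is
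\[
\df(V)=\cI(V)_p-\cI(V_0\times\Delta)_p .
\]
Its \emph{data} $(\Phi,g,\nu)$ and its blocks are defined as in \S1\,(c), with $M$ in place of $\iota$, except that
\[
\nu(\alpha)=\frac1c\Big(\eta+\frac1M\ord_s\int_\alpha\omega\Big),\qquad c_K=\ell c .
\]
\end{definition}

In Definition \ref{DV} we have $s=t$, $M=\iota$, $c=1/\iota$, $\eta=0$, and $\cI(V)_p=\Es(X,p)$.

We may always make a base change $s=s'^{\,e}$, lifting $\sigma$ so that $\sigma^*s'=\zeta(1/eM)s'$. This changes neither the pair $(V/\sigma,B)$ nor the data. If $p'$ is a singular point of $V_0$ whose $\sigma$-orbit has length $\ell$, the germ $(V,p')$ is a local family with automorphism $\sigma^\ell$ and parameters $(\ell c,\ell\eta)$. This passage changes neither $M(c+\eta)$ nor the expression for $\nu$.

\bigskip\noindent$\blacktriangleright$ \textbf{Normal forms.} We use four classical facts about a local family $V$.

\smallskip\noindent\textbf{(N1)} Write $V_0=\C^2/\Gamma$. By linearization, $\sigma|_{V_0}$ is the product of a scaling and an element $\hat\delta$ of finite order in $N_{\mathrm{SL}_2}(\Gamma)/\Gamma$. In types $\bD$, $\bE$ this group is the group of diagram automorphisms. In type $\bA$, either $\hat\delta$ lies in a torus or it belongs to the single conjugacy class which reverses the diagram. (Cf.\ \cite[\S6]{Sl}.) So we may assume that $V_0=S_0$ and
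\[
\sigma^*x_i=\zeta(\varepsilon_i-\eta q_i)\,x_i
\]
for a symbol of the table, whose superscript is the order of the diagram automorphism induced by $\sigma$. There is one exception: for $\bA_{h-1}$ we must allow $(\varepsilon_1,\varepsilon_2,\varepsilon_3)=(\varepsilon,-\varepsilon,0)$ with any $\varepsilon\in\Q$. Until Lemma \ref{ALEM} removes this parameter, the functions of \S1\,(d) are formed with these $\varepsilon_i$.

\smallskip\noindent\textbf{(N2)} The semi-universal deformation of $S_0$ is $F(x;b)=F_0+\sum b_j\phi_j$. Here the monomials $\phi_j$ form a basis of the Milnor algebra, and $b_j$ has weight $d_j=h-\deg\phi_j>0$. By equivariant versality \cite{Ri}, \cite[\S2]{Sl}, we may assume that $V=\{F(x;b(s))=0\}$, that $\sigma$ acts on $x$ as in (N1), and that $F(x;b(s))$ is semi-invariant.

\smallskip\noindent\textbf{(N3)} \cite{Br,Lo,Sl} The $b$-space is $\mathfrak h/W$, where $\mathfrak h=\mathrm{Hom}(Q,\C)$ and $b_j$ is an invariant of degree $d_j$. The surfaces $S_a$, $a\in\mathfrak h$, have a simultaneous minimal resolution $(\widetilde S_a)$. It is differentiably trivial and compatible with scaling, and $\int_\alpha dx_1dx_2dx_3/dF=\alpha(a)$ on $\widetilde S_a$. The singular points of $S_a$ correspond to the irreducible components of $\{\alpha\in\Phi\mid\alpha(a)=0\}$, and their exceptional curves form bases of these components. After a base change, $b(s)$ lifts to a holomorphic arc $a(s)$ in $\mathfrak h$.

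\smallskip\noindent\textbf{(N4)} \cite[\S\S7--8]{Re1}, \cite{Pi} The roots which are effective on $M_s$, $s\neq0$, form a positive system $\Phi_\infty^+$ of $\{\nu=\infty\}$. It is preserved by $g$. Every positive system of $\Phi$ containing $\Phi_\infty^+$ is the set of effective roots on the central fibre of a simultaneous resolution $\widetilde V\to V$. These resolutions come from the different lifts $a(s)$.

\begin{lemma}\label{DATA}
For a local family, $\nu$ does not depend on the generator $\omega$. Moreover $g\in W\delta$, where $\delta$ is the permutation which $\sigma$ induces on the exceptional curves of $\widetilde S_0$.
\end{lemma}

\begin{proof}
Let $\omega=dx_1dx_2dx_3/dF$, and let $f(x,s)$ be a unit. The integral $\int_\alpha f\omega$ on $\widetilde S_a$ is holomorphic in $(a,s)$ near $(0,0)$. It vanishes when $\alpha(a)=0$, since $\alpha$ is then a combination of compact holomorphic curves. So it equals $\alpha(a)f_\alpha(a,s)$ with $f_\alpha$ holomorphic. Scaling $a$ to $0$ shows that $f_\alpha(0,0)=f(0,0)\neq0$. This proves the first claim.

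The group $Q^*/Q$ is the first homology group of $\partial M_s$. These boundaries form a trivial family over all of $\Delta$, so $g$ and $\delta$ act alike on $Q^*/Q$. The kernel of $\Aut(\Phi)\to\Aut(Q^*/Q)$ is $W$.
\end{proof}

\noindent$\blacktriangleright$ \textbf{Orbifold points.} We quote the formula for abelian quotient singularities \cite[Thm.~7.5]{Ba2}, \cite{Ya}; see \cite{LMVV} for its form on strata.

\begin{proposition}\label{ORB}
Let a diagonalizable group $T$ act faithfully and with finite stabilizers on a manifold $U$, with a geometric quotient. Let $z_1,\dots,z_j$ be semi-invariant functions with smooth transversal zero divisors $D_i$, and put $D=\bigcap D_i$. Let $K_{U/T}+B$ pull back to $K+\sum(1-A_i)D_i$ on the orbifold charts, where $A_i>0$. Then for $T$-stable constructible $Z\subset D$,
\[
\Es(U/T,B)_{Z/T}=(w-1)^j\sum_{\tau,\lambda,C}E\big((C\cap Z)/T\big)\,w^{\age(\tau,C)-\sum A_i\lambda_i}.
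\]
The sum runs over $\tau\in T$, over $\lambda\in\Q_{>0}^j$ with $\tau^*z_i=\zeta(\lambda_i)z_i$, and over the $T$-orbits $C$ of components of the fixed locus $D^\tau$. If $\tau^*$ has eigenvalues $\zeta(-\theta_l)$, $0\le\theta_l<1$, on the cotangent space of $D$ along $C$, then $\age(\tau,C)=\sum\theta_l$.
\end{proposition}

\noindent(Slices reduce the statement to finite $T$.) In particular, if $Z$ lies in the smooth locus of the central fibre of a family, then
\begin{equation}\label{SMOOTH}
\cI(V)_Z=(w-1)\sum_{k\ge1}w^{-(c+\eta)k}\sum_{C\subset V_0^{\sigma^k}}E\big((C\cap Z)/\sigma\big)\,w^{\age(\sigma^k,C)} .
\end{equation}
This depends only on $V_0$, on $\sigma|_{V_0}$ and on the parameters.

Ages on hypersurfaces are computed as follows. Suppose that $\tau$ multiplies $x_i$ by $\zeta(k\varepsilon_i-yq_i)$ and a polynomial $F$ by $\zeta(k\varepsilon_0-yh)$. At a smooth fixed point of $\{F=0\}$ the cotangent space is $\langle dx_1,dx_2,dx_3\rangle/\langle dF\rangle$. Hence
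\begin{equation}\label{AGE}
\age=\sum_i\{yq_i-k\varepsilon_i\}-\{yh-k\varepsilon_0\}=y-\psi(k,y).
\end{equation}

\begin{lemma}[Localization]\label{LOC}
Let $V$ be a family, and let $Z\subset V_0$ contain the singular points of $V_0$. Then
\[
\cI(V)_Z-\cI(V_0\times\Delta)_Z=\sum_{p'}\df(V,p'),
\]
where $p'$ runs over representatives of the $\sigma$-orbits of singular points. Suppose that $V$ has a differentiably trivial simultaneous resolution, and define $g$ and $\nu$ on the second homology of its fibres as above. Let $\Psi$ be the root system spanned by the exceptional curves over $p'$, and let $\ell$ be the length of the orbit of $p'$. Then $g$ permutes the systems $\Psi$ as $\sigma$ permutes the points, and $(V,p')$ has the data $(\Psi,g^\ell|_\Psi,\nu|_\Psi)$.
\end{lemma}

\begin{proof}
The contributions of the smooth locus cancel by (\ref{SMOOTH}). The resolved Milnor fibre at $p'$ is an open part of the nearby resolved fibre, and its homology is $\Z\Psi$. The map $\sigma$ carries it to the resolved Milnor fibre at $\sigma(p')$. Finally, $\omega$ is a generator at $p'$, so it computes the valuations there by Lemma \ref{DATA}.
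\end{proof}

\noindent\underline{$\bullet$ \textbf{Step 1: A weighted blow-up.}}\ Let $V$ be a local family in normal form. Choose $r\in\Q$ with $\eta/c<r\le\min\nu$, and put $\rho=cr$ and $N=M(\rho-\eta)$. After a base change, $N$ and all $Nq_i$ are integers, and
\[
a(s)=s^Na'(s),\qquad b_j(s)=s^{Nd_j}b'_j(s)
\]
with $a'$ and $b'_j$ holomorphic. The substitution $x_i=s^{Nq_i}x_i'$ leads to
\[
V'=\{F(x';b'(s))=0\}\subset\C^3\times\Delta,\qquad \sigma^*x'_i=\zeta(\kappa_i)x'_i,\qquad\omega=s^N\omega'.
\]
Thus $V'$ is a family with parameters $(c,\rho)$ and central fibre $S_{a'(0)}$. It induces the same $g$ and $\nu$ on $Q$ as $V$ does. Comparing the leading terms of the periods of $\alpha$ and $g\alpha$ gives
\begin{equation}\label{EIGEN}
g\,a'(0)=\zeta(\rho)\,a'(0).
\end{equation}
The same construction applied to $V_0\times\Delta$ gives the family $S_0\times\Delta$ with parameters $(c,\rho)$ and action $\sigma^*x'_i=\zeta(\kappa_i)x'_i$. We denote it by $P_\rho$.

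\begin{lemma}\label{BLOW}
We have
\begin{align}
\df(V)&=\cI(V')_{V_0'}-\cI(P_\rho)_{S_0},\label{DIFF}\\
\cI(P_\rho)_{S_0}&=(w-1)\sum_{k\ge1}w^{-ck}\sum_{y\ge k\rho}\Lambda(k,y).\label{CONE}
\end{align}
\end{lemma}

\begin{proof}
The blow-up of $V$ with weights $(Nq_1,Nq_2,Nq_3,1)$ is $U/\C^*$, where
\[
U=\big\{(x,z_1,z_2)\ \big|\ F\big(x;(z_1^{Nd_j}b_j'(z_1z_2))_j\big)=0,\ (x,z_1)\ne0\big\}
\]
and $\C^*$ acts with weights $(Nq_i,1,-1)$. It maps to $V$ by $(x,z)\mapsto((z_2^{Nq_i}x_i)_i,\,z_1z_2)$. Let $\sigma$ act on $x$ as in (N1), on $z_1$ by $\zeta(1/M)$, and trivially on $z_2$. Put $T=\langle\sigma\rangle\times\C^*$. The strict transform $\{z_1=0\}$ of $V_0$ has log discrepancy $A_1=M(c+\eta)$. Since $\omega=s^N\omega'$, the exceptional divisor $\{z_2=0\}$ has log discrepancy $A_2=A_1+N=M(c+\rho)$.

The chart $z_1\ne0$ is $V'$, and it contributes $\cI(V')_{V_0'}$. The rest of the exceptional divisor comes from $D=\{z_1=z_2=0\}=S_0\smallsetminus\{0\}$. There $U$ is smooth and Proposition \ref{ORB} applies. A pair $(\lambda_1,\lambda_2)$ occurs precisely when $k=M(\lambda_1+\lambda_2)$ is an integer, and it determines $\tau=(\sigma^k,\zeta(-\lambda_2))$. Put $y=k\eta+N\lambda_2$. Then the pairs correspond bijectively to the $(k,y)$ with $k\ge1$ and $k\eta<y<k\rho$, and
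\[
\tau^*x_i=\zeta(k\varepsilon_i-yq_i)x_i,\qquad A_1\lambda_1+A_2\lambda_2=ck+y .
\]
The quotient $D^\tau/T$ is $\mathbb P^1$ if $|I(k,y)|=3$, and consists of $\br(I(k,y))$ points otherwise. By (\ref{AGE}),
\begin{equation}\label{ANN}
\cI(V)_p=(w-1)\sum_{k\ge1}w^{-ck}\sum_{k\eta<y<k\rho}\Lambda(k,y)+\cI(V')_{V'_0}.
\end{equation}
The double sum is the same for $V$ and for $V_0\times\Delta$. This proves (\ref{DIFF}).

Now apply (\ref{ANN}) to the germ of $P_\rho$ at $0$. It has $\nu\equiv\infty$, so we may replace $(\eta,\rho)$ by $(\rho,\rho')$ for any $\rho'>\rho$. The remainder $\cI(P_{\rho'})_{S_0}$ tends to $0$ as $\rho'\to\infty$, by (\ref{SMOOTH}) for the crepant resolution $\widetilde S_0\times\Delta$. This gives the terms $y>k\rho$ of (\ref{CONE}). By (\ref{SMOOTH}) and (\ref{AGE}), the terms $y=k\rho$ are the contribution of $S_0\smallsetminus\{0\}$.
\end{proof}

\noindent\underline{$\bullet$ \textbf{Step 2: A crepant partial resolution.}}

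\begin{lemma}\label{SMALL}
Let $V$ be a local family, and let $J$ be the set of roots whose $g$-orbit adds up to $0$. Then $\df(V)=\sum_K\df(V_K)$, where $K$ runs over representatives of the $g$-orbits of irreducible components of $J$. For an orbit of length $\ell$, the local family $V_K$ has parameters $(\ell c,\ell\eta)$ and data $(K,g^\ell|_K,\nu|_K)$.
\end{lemma}

\begin{proof}
The $g$-invariant linear forms on $Q\otimes\mathbb R$ which are positive on $\Phi_\infty^+$ form an open cone in the space of invariant forms. This cone is non-empty, as one sees by averaging. Choose a general integral point $\xi$ in it. Then $\xi(\alpha)=0$ if and only if $\alpha\in J$.

By (N4) there is, after a base change, a simultaneous resolution $\pi:\widetilde V\to V$ on which $\xi$ is nef. Since $V$ has rational singularities, $\mathrm{Pic}(\widetilde V)=\mathrm{Hom}(Q,\Z)$. Let $\mathcal L$ be the line bundle of class $\xi$, and put $V^+=\mathrm{Proj}\bigoplus_j\pi_*\mathcal L^{j}$. This is the partial simultaneous resolution which contracts the curves of $\xi$-degree $0$ \cite{Re1,Pi}. The singular points of $V_0^+$ correspond to the components of $J$.

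The map $\sigma$ acts on $\widetilde V$ biholomorphically off the central fibre, and also at the general point of that fibre. It is thus an isomorphism in codimension one. It fixes the class of $\mathcal L$, because $g$ fixes $\xi$. Hence $\sigma$ acts on $V^+$. The equivariant maps $V^+\to V$ and $V_0^+\times\Delta\to V_0\times\Delta$ are crepant. Now apply Lemma \ref{LOC} to $V^+$, with $Z$ the fibre over $p$.
\end{proof}

\section{Computing the elementary contributions}

Call a local family \emph{elementary} if $\nu$ has a constant finite value $r$ and $g$ fixes no non-zero vector of $Q$.

\begin{proposition}\label{ELEM}
An elementary family of symbol $K$ has defect $\Theta(K,c,\rho)$, where $\rho=cr$. The limit of this defect for $u,v\to1$ is $(\beta(g)-\beta(\delta))/(c+\rho)$.
\end{proposition}

\begin{proof}
Apply Step 1. No root vanishes on $a=a'(0)$, so $V_0'=S_a=\{F_a=0\}$ is smooth. The map $\sigma$ acts on $H_2(S_a)$ by $g$, and it multiplies $F_a$ by $\zeta(\kappa_0)$. We claim that
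\[
E(S_a^{\sigma^k}/\sigma)=R_k .
\]
The fixed locus is $S_a\cap\C^I$ with $I=I(k,k\rho)$. If $k\kappa_0\notin\Z$, then $F_a$ vanishes on $\C^I$, and we get $E(\C^I/\sigma)=w^{|I|}$.

Let $k\kappa_0\in\Z$. Then $F_a$ and $F_0$ are $\sigma^k$-invariant, so their derivatives with respect to the $x_i$, $i\notin I$, vanish on $\C^I$. Hence $F_a$ defines a smooth hypersurface in $\C^I$, and the leading form $F_0|_{\C^I}$ has an isolated critical point. There are four cases.

\smallskip\noindent$\triangleright$ If $I=\varnothing$, the hypersurface is empty.

\smallskip\noindent$\triangleright$ If $I=\{i\}$, it consists of $h/q_i$ distinct points. Those different from $0$ lie in orbits of length $o_i$.

\smallskip\noindent$\triangleright$ If $I=\{i,j\}$, it is a connected curve. Its points at infinity correspond to the branches of $S_0\cap\C^I$, which $\sigma$ permutes as $\hat\delta$ does. The holomorphic differentials on its completion have the basis
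\[
x_i^{e-1}x_j^{f-1}\,dx_i\,dx_j/dF_a,\qquad e,f\ge1,\quad eq_i+fq_j<h
\]
(see \cite{Do}). The map $\sigma$ multiplies such a form by $\zeta(e\kappa_i+f\kappa_j-\kappa_0)$. So the quotient curve has genus $\gamma_k$ and $\br(I)$ punctures.

\smallskip\noindent$\triangleright$ If $|I|=3$, it is $S_a$. This surface is the complement of a $\mathbb P^1$ in a projective rational surface with quotient singularities. So $H^2_c(S_a)\cong Q$ is of Hodge type $(1,1)$, and the only other non-zero group is $H^4_c$. Since $Q^g=0$, we get $w^2$.

\smallskip\noindent This proves the claim. By (\ref{SMOOTH}), (\ref{AGE}) and Lemma \ref{BLOW},
\begin{equation}\label{SERIES}
\df(V)=(w-1)\sum_{k\ge1}w^{-ck}G_k,\qquad G_k=R_k\,w^{-\psi(k,k\rho)}-\sum_{y\ge k\rho}\Lambda(k,y).
\end{equation}
From the definitions, $\Lambda(k,y+2)=w^{-2}\Lambda(k,y)$ and $G_{k+m}=w^{-m\rho}G_k$. Summing the geometric series gives (\ref{THETA}). By Lemma \ref{DATA}, the symbol in (N1) is the one determined by $g$. By Lemma \ref{ALEM} below, the extra parameter $\varepsilon$ has no effect.

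For the limit, write $\df(V)=\cI(S_a\times\Delta)_{S_a}-\cI(\widetilde S_0\times\Delta)_{\widetilde S_0}$, with parameters $(c,\rho)$. Let $S$ be one of the two smooth surfaces. By (\ref{SMOOTH}), its term tends to $1/(c+\rho)$ times the mean value over $k$ of the Euler number of $S^{\sigma^k}/\sigma$. By the Lefschetz formula this mean value is
\begin{equation}\label{LEF}
\frac1{M^2}\sum_{k,j=1}^M\Big(1+\tr\big(\sigma^{\gcd(k,j)}\mid H_2(S)\big)\Big).
\end{equation}
A factor $T^e-1$ of the characteristic polynomial contributes $e$ to the trace when $e$ divides both $k$ and $j$, and $0$ otherwise. So (\ref{LEF}) equals $1+\beta(g)$ for $S_a$ and $1+\beta(\delta)$ for $\widetilde S_0$.
\end{proof}

\begin{lemma}\label{ALEM}
For an elementary family of symbol $\bA_{h-1}$, the number $\rho$ has denominator $h$, and {\rm(\ref{SERIES})} equals the right-hand side of {\rm(\ref{TYPEA})} for every $\varepsilon$.
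\end{lemma}

\begin{proof}
Here $g$ is an $h$-cycle. By (\ref{EIGEN}) it has an eigenvector with distinct coordinates and eigenvalue $\zeta(\rho)$. So $\zeta(\rho)$ has order $h$.

Fix $k$, and put $y_0=k\rho$ and $f(y)=|I(k,y)\cap\{1,2\}|$. For $y\in\frac1h\Z$ we have $f(y)=2\chi(y)$ with $\chi(y)\in\{0,1\}$. The definitions give
\[
\Lambda(k,y)=(w-1)f(y)\,w^{-\lfloor y\rfloor}+\begin{cases}\chi(y)(w-1)^2w^{-y}&\text{if }y\in\Z,\\0&\text{otherwise.}\end{cases}
\]
For $y\in\frac1h\Z$ we have $\lceil yh/2-k\varepsilon\rceil+\lceil yh/2+k\varepsilon\rceil=hy+1-\chi(y)$. Hence, for $y_1<y_2$ in $\frac1h\Z$,
\[
\sum_{y_1\le y<y_2}f(y)=h(y_2-y_1)+\chi(y_1)-\chi(y_2).
\]
Cut $[y_0,\infty)$ at the integers and sum over the pieces. For an integer $j>y_0$, the coefficient of $\chi(j)$ is $(w-1)(w^{-j}-w^{1-j})+(w-1)^2w^{-j}=0$. Therefore
\[
\sum_{y\ge y_0}\Lambda(k,y)=w^{-\lfloor y_0\rfloor}\Big[h\big((1-\{y_0\})w+\{y_0\}\big)+\chi(y_0)\,H\Big],
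\]
where $H=w-1$ if $h\nmid k$, and $H=w^2-w$ if $h\mid k$. By (\ref{RK}), the term $R_kw^{-\psi(k,y_0)}$ equals $\chi(y_0)Hw^{-\lfloor y_0\rfloor}$ in the first case and $(w+\chi(y_0)H)w^{-y_0}$ in the second. So $\chi$ cancels in $G_k$, and (\ref{TYPEA}) follows.
\end{proof}

\begin{proposition}\label{PROD}
In the situation of Theorem \ref{MAIN},
\[
\cI(V_0\times\Delta)_p=1+n_\iota w+\sum_{k=1}^{\iota-1}(1+n_k)w^{2-k/\iota},
\]
and the limit for $w\to1$ is $\iota(1+\beta(\delta))$.
\end{proposition}

\begin{proof}
Apply (\ref{SMOOTH}) to the product of $\Delta$ with the minimal resolution of $V_0$, with $Z$ the fibre over $p$. By Lemma \ref{DATA}, $\sigma$ permutes the exceptional curves by $\delta$. The terms with $\iota\mid k$ add up to $E(Z/\sigma)=1+n_\iota w$.

If $\iota\nmid k$, then $\sigma^k$ has no fixed point outside $Z$ and preserves a nowhere vanishing $2$-form. So its fixed points are isolated and of age $1$. By the Lefschetz formula, the number of their $\sigma$-orbits is
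\[
\frac1\iota\sum_{j=1}^\iota\big(1+\tr\delta^{\gcd(k,j)}\big)=1+n_k .
\]
Now sum over each residue class of $k$ modulo $\iota$. For the limit, note that $\sum_{k=1}^\iota n_k=\iota\beta(\delta)$.
\end{proof}

\section{Proof of Theorem \ref{MAIN}}

\begin{proposition}\label{DEFECT}
Every local family satisfies $\df(V)=\sum_K\Theta(K,c_K,\rho_K)$, where $K$ runs over its blocks. Each summand is the defect of an elementary family with root system $K$ and monodromy $g_K$.
\end{proposition}

\begin{proof}
We use induction on $|\Phi|$. If $\nu\equiv\infty$, then $a(s)=0$ and $V$ is the product family. There are no blocks, and both sides vanish.

Otherwise apply Step 1 with $r=\min\nu$, so that $\Phi_r=\Phi$. Put $a_0=a'(0)$. The roots vanishing on $a_0$ are those of $\Phi_{r+}\subsetneq\Phi$. Let $V^\flat$ be the local family defined by the arc $s^Na_0$. Its equation is $F(x;(s^{Nd_j}b'_j(0))_j)$, which is semi-invariant under the same diagonal action. Step 1 turns $V^\flat$ into $V_0'\times\Delta$. Subtracting the formulae (\ref{DIFF}) for $V$ and $V^\flat$, and using Lemma \ref{LOC}, we get
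\begin{equation}\label{SPLIT}
\df(V)=\df(V^\flat)+\sum_{p'}\df(V',p').
\end{equation}

\noindent$\triangleright$ \emph{The first term.} The valuation of $V^\flat$ is $\infty$ on $\Phi_{r+}$ and $r$ elsewhere. Its monodromy $g^\flat$ lies in $Wg$ by Lemma \ref{DATA}, and $g^\flat g^{-1}$ fixes $a_0$ by (\ref{EIGEN}). The stabilizer of $a_0$ in $W$ is $W(\Phi_{r+})$, so $g^\flat\in W(\Phi_{r+})g$. By (N4), $g^\flat$ preserves a positive system of $\Phi_{r+}$. Thus we may take $g_r=g^\flat$.

Lemma \ref{SMALL} now splits $\df(V^\flat)$ into one defect for each block $K$ of level $r$. The corresponding family is elementary. Indeed, its valuation is $r$ because $K\cap\Phi_{r+}=\varnothing$. Moreover, every $g_K$-orbit in $K$ adds up to $0$, because distinct components of $J_r$ are orthogonal. By Proposition \ref{ELEM}, its defect is $\Theta(K,c_K,\rho_K)$.

\smallskip\noindent$\triangleright$ \emph{The other terms.} By (N3) and Lemma \ref{LOC}, the points $p'$ correspond to the $g$-orbits of irreducible components $\Psi$ of $\Phi_{r+}$. If such an orbit has length $\ell$, then $(V',p')$ has first parameter $\ell c$ and data $(\Psi,g^\ell|_\Psi,\nu|_\Psi)$. The induction hypothesis applies to it.

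Let $r'>r$. The element $g_{r'}$ permutes the systems $\Psi$ as $g$ does. The restriction $g_{r'}^\ell|_\Psi$ lies in $W(\Psi\cap\Phi_{r'+})\,g^\ell|_\Psi$ and preserves a positive system of $\Psi\cap\Phi_{r'+}$. So it is the element attached to $(V',p')$ at level $r'$. Distinct systems $\Psi$ are orthogonal. Hence a root of $\Psi$ has $g_{r'}$-orbit sum $0$ if and only if it has $g_{r'}^\ell$-orbit sum $0$.

It follows that the blocks of the germs $(V',p')$ correspond bijectively to the blocks of $V$ of level $>r$. An orbit of length $\ell'$ corresponds to one of length $\ell\ell'$. So $g_K$, $c_K$ and $\rho_K$ agree, and (\ref{SPLIT}) gives the assertion.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{MAIN}.} If $V_0$ is singular, then $\Es(X,p)=\cI(V_0\times\Delta)_p+\df(V)$. The formulae follow from Propositions \ref{PROD}, \ref{DEFECT} and \ref{ELEM} and from Lemma \ref{ALEM}. If $V_0$ is smooth, there are no blocks, and $\Es(X,p)=\cI(V_0\times\Delta)_p$ by (\ref{SMOOTH}).\hfill$\square$

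\begin{examples}\label{EX}
(i) \textbf{Type cA.} Let $X=\{x_1x_2=f(x_3,t)\}$, where $f$ is a Weierstrass polynomial in $x_3$ with Puiseux roots $\xi_i(t)$. Then $\nu(e_i-e_j)=\ord_t(\xi_i-\xi_j)$, and $g$ is the Galois permutation of the $\xi_i$. Take a branch with characteristic exponents $r_1<\dots<r_l$, and let $h_1\cdots h_j$ be the least common denominator of $r_1,\dots,r_j$. At level $r_j$ this branch accounts for $h_{j+1}\cdots h_l$ cycles of $g_{r_j}$, each of length $h_1\cdots h_j$. Hence
\[
\Es(X,0)=1+(\deg f-1)w+\sum_{\text{branches}}\ \sum_j h_{j+1}\cdots h_l\ \Theta\big(\bA_{h_j-1},\,h_1\cdots h_{j-1},\,h_1\cdots h_{j-1}r_j\big).
\]

\noindent(ii) \textbf{The $\bA$-$\bD$-$\bE$'s.} These are special cases of (i), with $t$ a general linear form:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|}\hline
\textbf{Types}&\Es(X,0)&\es(X,0)\\ \hline\hline
\bA_\mu,\ \mu\text{ odd}&1+w&2\\ \hline
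\bA_\mu,\ \mu\text{ even}&1+w+\Theta(\bA_1,1,\frac{\mu+1}2)&2-3/(\mu+3)\\ \hline
\bD_\mu,\ \mu\text{ even}&1+2w&3\\ \hline
\bD_\mu,\ \mu\text{ odd}&1+2w+\Theta(\bA_1,1,\frac{\mu-2}2)&3-3/\mu\\ \hline
\bE_6&1+2w+\Theta(\bA_2,1,\frac43)&13/7\\ \hline
\bE_7&1+2w+\Theta(\bA_1,1,\frac32)&12/5\\ \hline
\bE_8&1+2w+\Theta(\bA_2,1,\frac53)&2\\ \hline
\end{array}
\]
In types $\bD$ and $\bE$ the values differ from those printed in \cite{DR}; see the correction in \cite{Sch}.

\smallskip\noindent(iii) \textbf{Functions which do not depend on $uv$ alone.} Let $n\ge4$ be even, and let $X$ be given by $x_1^2+x_2^2x_3+x_3^{n-1}+t^{n-1}=0$. Then $\nu\equiv\frac12$ and $g=-1$, so there is one block, of symbol $\bD_n$. In (\ref{SERIES}) we find $G_1=-(\frac n2+1)(w+1)-(\frac n2-1)(u+v)$ and $G_2=-n$. Thus
\[
\Es(X,0)=1+\Big(\frac n2-1\Big)\frac{w^2(1-u)(1-v)}{1+w+w^2}.
\]
All these points have the Euler number of a smooth point, but their $E$-functions are distinct. In general the terms $\gamma_k(u+v)$ all enter with the same sign. So $\Es(X,p)$ is a function of $uv$ if and only if every $\gamma_k$ of every block vanishes.

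\smallskip\noindent(iv) \textbf{A twisted block.} For $x_1^2+x_2^2x_3+x_3^3+tx_3^2+t^3x_2=0$ we have $\Phi=\bD_4=\{\pm e_i\pm e_j\}$. Up to a constant, the squares of the coordinates of $a(t)$ are the roots of $z^4+tz^3-t^6/4$. So $\nu=\frac12$ on the roots involving $e_1$, and $\nu=\frac56$ on the remaining $\bA_3$. The element $g_{1/2}$ changes the signs of $e_1$ and $e_4$, and $J_{1/2}=\{\pm e_1\pm e_4\}$. We get
\[
\Es(X,0)=1+4w+2\,\Theta(\bA_1,1,\tfrac12)+\Theta({}^2\bA_3,1,\tfrac56)=2w+\frac{1-w+w^2}{1+w+\dots+w^{10}} .
\]
The weighted blow-up with weights $(13,8,10,6)$ gives the same value.

\smallskip\noindent(v) \textbf{A point of index two.} Divide $x_1x_2=x_3^2+t^2$ by $(x_1,x_2,x_3,t)\mapsto(-x_1,-x_2,x_3,-t)$. Then
\[
\Es(X,0)=1+w+2w^{3/2}+\Theta(\bA_1,\tfrac12,\tfrac12)=1+w^{3/2}+\frac{w^2}{w+1}.
\]
\end{examples}

\begin{final}
(i) The blocks depend on the choice of $t$, although the total in Theorem \ref{MAIN} does not.

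\noindent(ii) We do not obtain a formula for cDV singularities of dimension $\ge4$. There the local monodromy groups need not be cyclic, so (N1) and the trace computation (\ref{LEF}) no longer suffice.
\end{final}

\section{Global applications: the string-theoretic index}

Every canonical threefold $Y$ has a crepant model $Y'\to Y$ with terminal singularities $p_1,\dots,p_k$ \cite{Re1}. Therefore
\begin{equation}\label{GLOBAL}
\Es(Y)=E(Y')+\sum_{i=1}^k\big(\Es(Y',p_i)-1\big),
\end{equation}
and Theorem \ref{MAIN} supplies all the local terms. In particular $\ind(Y)=\ind(Y')$. So Theorem \ref{INDEX}\,(i) also bounds the index of a Gorenstein canonical threefold in terms of the Milnor numbers of $Y'$. From now on $\iota=1$, so that $c_K$ is the length of the orbit of $K$.

\begin{lemma}\label{ARITH}
Let $K$ be a block of level $r$, let $m_K$ be the order of $g_K$, and put $\lambda_K=\beta(\delta_K)-\beta(g_K)$. Let $|K|$ be the number of roots of $K$.

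\noindent{\rm(i)} $\lambda_K>0$.

\noindent{\rm(ii)} The denominator of $\lambda_K/(c_K+\rho_K)$ divides the integer $N_K=m_Kc_K(1+r)$.

\noindent{\rm(iii)} $m_K\le|K|$ and $m_K\le36\rk K$.
\end{lemma}

\begin{proof}
(i) The $d$-th cyclotomic polynomial contributes $\frac1d\prod_{p\mid d}(1-p)$ to $\beta$, the product being over primes. This is negative for $2\le d\le5$, and at most $\varphi(d)/6$ for $d\ge6$. As $1$ is not an eigenvalue of $g_K$, we get $\beta(g_K)\le\frac16\rk K$. On the other hand $\beta(\delta_K)\ge\frac14\rk K$. Indeed, the cycles of $\delta_K$ have length at most $2$, except for ${}^3\bD_4$, where $\beta(\delta_K)=\frac43$.

(ii) The order of $\delta_K$ divides $m_K$, so $m_K\lambda_K\in\Z$. By Proposition \ref{DEFECT} and (\ref{EIGEN}), $g_K$ has an eigenvector $a$ with eigenvalue $\zeta(\rho_K)$ on which no root of $K$ vanishes. Hence $m_K\rho_K\in\Z$.

(iii) Let $d$ be the denominator of $\rho_K$. Evaluating roots at $a$ shows that $d$ divides the length of every $g_K$-orbit in $K$. The element $g_K^d$ fixes $a$, so it preserves a positive system. Its order $m_K/d$ is therefore $1$, $2$ or $3$. It follows that some orbit has length $m_K$, and so $m_K\le|K|$.

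Next, $g_K^j\in W(K)$ for some $j\in\{1,2,3\}$. Some basic invariant, of degree at most $h$, does not vanish at $a$. So $d\le3h$, and $m_K\le9h\le36\rk K$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{INDEX}.} (i) We have $\mathbf i(\mu)\le\mathbf I(\mu)$, since every isolated hypersurface singularity is the only singular point of some algebraic variety. So it suffices to bound $\mathbf I$ from above and $\mathbf i$ from below.

\smallskip\noindent$\blacktriangleright$ \textbf{The upper bound.} At each singular point $p$, of Milnor number $\mu_p$, let $t$ be a general linear form. Let $n_p$ be the rank of $\Phi$, which is the Milnor number of $V_0$. The discriminant $\prod_{\alpha\in\Phi}\alpha$ vanishes to order $\mu_p+n_p$ along the classifying arc \cite[Ch.~II, 1.2]{Te1}. That is,
\begin{equation}\label{MILNOR}
\sum_{\alpha\in\Phi}\nu(\alpha)=\mu_p+n_p .
\end{equation}
A block of level $r$ consists of $c_K|K|$ roots of valuation $r$, and different blocks are disjoint. By Lemma \ref{ARITH}\,(iii), the blocks at $p$ therefore satisfy
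\begin{equation}\label{BUDGET}
\sum_K m_Kc_K\,r\le\mu_p+n_p,\qquad m_Kc_K\le36\,n_p .
\end{equation}
The Milnor numbers of successive general linear sections form a log-convex sequence \cite{Te2}. A general curve section of a Du Val point is a node or a cusp, so it has Milnor number at most $2$. Hence $n_p^2\le2\mu_p$.

By (\ref{GLOBAL}), (\ref{EULER}) and Lemma \ref{ARITH}\,(ii), the index divides the least common multiple of all the $N_K$. Fix $R\ge2$, and let $\sum\mu_p\le\mu$. A block of level $r<R$ has $N_K\le36(1+R)\sqrt{2\mu}$. By Chebyshev's estimate, the least common multiple of these $N_K$ is $\exp(O_R(\sqrt\mu))$.

If $p$ has a block of level $r\ge R$, then $3\mu_p\ge\mu_p+n_p\ge2R$ by (\ref{MILNOR}). Hence $n_p\le\sqrt{3/R}\,\mu_p$. By (\ref{BUDGET}), the $N_K$ of all blocks of level $\geq R$ add up to at most $C_R\,\mu$, where
\[
C_R=(1+1/R)\big(1+\sqrt{3/R}\,\big).
\]
By Landau's theorem \cite{La}, positive integers with sum at most $x$ have least common multiple at most $\exp((1+o(1))\sqrt{x\log x})$. So $\limsup\log\mathbf I(\mu)/\sqrt{\mu\log\mu}\le\sqrt{C_R}$. Now let $R\to\infty$.

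\smallskip\noindent$\blacktriangleright$ \textbf{The lower bound.} Let $p_1,\dots,p_l$ be the primes in $[5,x]$, and consider the isolated cA point
\begin{equation}\label{PRIMES}
x_1x_2=\prod_{i=1}^l\big((x_3-it)^2-t^{p_i-2}\big).
\end{equation}
By Examples \ref{EX}\,(i), it has one block for each $i$, of symbol $\bA_1$, with $c_K=1$ and $r=(p_i-2)/2$. So (\ref{EULER}) and (\ref{MILNOR}) give
\[
\es=2l-\sum_i\frac3{p_i},\qquad \ind=\prod_ip_i,\qquad \mu=\sum_ip_i+4l^2-8l+1 .
\]
By the prime number theorem, $\log\ind\sim x$ and $\mu\sim x^2/(2\log x)$. Thus $\log\ind\sim\sqrt{\mu\log\mu}$. The ratio of consecutive values of $\mu$ in this series tends to $1$, so the lower bound holds for all $\mu\to\infty$.

\medskip\noindent(ii) Since $n$ is bounded, so are the number of blocks and the integers $c_K$ and $m_K$. There are finitely many possibilities for the symbols and for the $\lambda_K$, and the levels have bounded denominators. Therefore (2) implies (3) by Theorem \ref{MAIN}. Clearly (3) implies (1).

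Assume (1). The numbers
\[
\es(X,p)=1+n-\sum_K\frac{\lambda_K}{c_K(1+r)}
\]
are bounded and have bounded denominators, so they form a finite set. Suppose that the levels are unbounded. Then there is a sequence in the class along which $\es$, $n$, the number of blocks and the coefficients $\lambda_K/c_K$ are constant, and each level is either constant or tends to infinity, with at least one of the second kind. The terms of the second kind have a constant sum. This sum is positive by Lemma \ref{ARITH}\,(i), but it tends to $0$. This contradiction proves (2).\hfill$\square$

\begin{remark}
The bound on the rank in Theorem \ref{INDEX}\,(ii) cannot be dropped. In (\ref{PRIMES}) take all $p_i$ equal to one prime $p\ge5$, and take $l=p$. Then $\es=2p-3$ is an integer, while the level $(p-2)/2$ is unbounded.
\end{remark}

\end{document}
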